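\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\RBMO}{\operatorname{RBMO}}
\newcommand{\pr}{\textup{prod}}
\newcommand{\loc}{\textup{loc}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Multi-parameter commutators in the non-homogeneous setting}
\author{Claude}
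\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the product BMO upper bound for iterated commutators to non-doubling measures. Let $T_i$ be a Calder\'on--Zygmund operator with a Dini kernel on an upper doubling and geometrically doubling metric measure space $(X_i,\mu_i)$, and let $\mu=\mu_1\times\cdots\times\mu_n$. We show that
$$
\|[\cdots[[b,T_1],T_2]\cdots,T_n]\|_{L^p(\mu)\to L^p(\mu)}\lesssim\|b\|_{\RBMO_{\pr}(\mu)},\qquad 1<p<\infty.
$$
The space $\RBMO_{\pr}(\mu)$, which we introduce, is Tolsa's RBMO when $n=1$ and the product BMO of Chang and Fefferman when $\mu$ is Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a measure on a metric space $X$, and consider a singular integral
$$
Tf(x)=\int_X K(x,y)f(y)\ud\mu(y).
$$
Non-homogeneous analysis studies such operators without the doubling condition $\mu(2B)\lesssim\mu(B)$. The model case is the Cauchy transform, $K(x,y)=1/(x-y)$, with respect to a planar measure satisfying only $\mu(B(x,t))\le t$. Much of the theory of Calder\'on--Zygmund operators (CZOs) survives here, see Nazarov--Treil--Volberg \cite{NTV1,NTV2}. The upper doubling measures of Hyt\"onen \cite{Hy} include both the measures of polynomial growth and the doubling ones.

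Our subject is the commutator $[b,T]f=bTf-T(bf)$. For Lebesgue measure it is bounded on $L^p$, $1<p<\infty$, whenever $b\in\BMO$, by Coifman--Rochberg--Weiss \cite{CRW}. Without doubling, the choice of the space of symbols is a part of the problem. Tolsa \cite{To} found a space $\RBMO(\mu)$ that is large enough for CZOs to map $L^\infty(\mu)$ into it, and small enough for the estimate
\begin{equation}\label{eq:tolsa}
\|[b,T]\|_{L^p(\mu)\to L^p(\mu)}\lesssim\|b\|_{\RBMO(\mu)}.
\end{equation}
Bui--Duong \cite{BD} extended this to upper doubling metric spaces.

In the multi-parameter setting we have a product $X_1\times\cdots\times X_n$, a CZO $T_i$ acting in each variable, and the iterated commutator
$$
\mathcal C_b:=[\cdots[[b,T_1],T_2]\cdots,T_n].
$$
For Lebesgue measure the basic estimate is
\begin{equation}\label{eq:DO}
\|\mathcal C_b\|_{L^p\to L^p}\lesssim\|b\|_{\BMO_{\pr}},
\end{equation}
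where $\BMO_{\pr}$ is the space of Chang--Fefferman \cite{CF1,CF2}. It is due to Ferguson--Sadosky \cite{FS} for Hilbert transforms, to Lacey--Petermichl--Pipher--Wick \cite{LPPW} for Riesz transforms, and to Dalenc--Ou \cite{DO} for all CZOs with H\"older kernels. For $n=2$, Duong--Li--Ou--Wick--Yang \cite{DLOWY} treated doubling metric measure spaces. Also for $n=2$, Airta--Martikainen--Vuorinen \cite{AMV} proved \eqref{eq:DO}, even with two weights, when the moduli of continuity of the kernels satisfy $\int_0^1\omega(t)\log^{3/2}(e/t)\ud t/t<\infty$. The converse of \eqref{eq:DO} has recently been shown to fail for two Hilbert transforms \cite{N1,N2}, and we only consider upper bounds.

Non-doubling product spaces have been studied in connection with $T1$ theorems by Hyt\"onen--Martikainen \cite{HM} and Li--Nguyen--Ward--Wick \cite{LNWW}. The product BMO space of \cite{HM} is modelled on the BMO space of \cite{NTV2}, which lacks the John--Nirenberg inequality, rather than on RBMO. As far as we know, there has been no common extension of \eqref{eq:tolsa} and \eqref{eq:DO}, and no product version of RBMO with which to state one. The question can, however, be asked without choosing a space: \emph{is $\mathcal C_b$ bounded whenever $b=S_1\cdots S_n\phi$, where $\phi$ is bounded and the $S_i$ are CZOs?} For Lebesgue measure every product BMO function is a finite sum of such symbols.

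We show that the answer is yes. Call a finite family $(a_j)$ in $\RBMO(\mu_i)$ \emph{admissible} if $\|\sum_jc_ja_j\|_{\RBMO(\mu_i)}\le1$ for all scalars $|c_j|\le1$. An \emph{elementary symbol} is a function
\begin{equation}\label{eq:elem}
\sum_{j_1,\ldots,j_n}\phi_{j_1,\ldots,j_n}\,a^1_{j_1}\otimes\cdots\otimes a^n_{j_n},\qquad|\phi_{j_1,\ldots,j_n}|\le1,
\end{equation}
where each family $(a^i_j)_j$ is admissible. The array $\phi$ is arbitrary and need not have any product structure. We take the closed convex hull of the elementary symbols as the unit ball of $\RBMO_{\pr}(\mu)$.

\begin{thm}\label{thm:main}
For $i=1,\ldots,n$ let $(X_i,d_i,\mu_i)$ be upper doubling and geometrically doubling, and let $T_i$ be a CZO on $X_i$ with a Dini kernel. Let $\mu=\mu_1\times\cdots\times\mu_n$ and $p\in(1,\infty)$. Then
$$
\|[\cdots[[b,T_1],T_2]\cdots,T_n]\|_{L^p(\mu)\to L^p(\mu)}\lesssim\|b\|_{\RBMO_{\pr}(\mu)}.
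$$
\end{thm}
\noindent In Section \ref{sec:space} we check that $\RBMO_{\pr}(\mu)$ contains the symbols $S_1\cdots S_n\phi$, that it equals $\RBMO(\mu)$ for $n=1$, and that it equals $\BMO_{\pr}$ for Lebesgue measure. Thus the theorem contains both \eqref{eq:tolsa} and \eqref{eq:DO}. In the unweighted Euclidean case it also removes the factor $\log^{3/2}$ from the hypothesis of \cite{AMV}. We do not give a Carleson measure description of the space for general $\mu$.

The theorem is proved in Section \ref{sec:proof}, without a dyadic representation of the operators. We write $\langle\mathcal C_bf,g\rangle=\int b\,\Pi(f,g)\ud\mu$ and estimate smooth averages of $\Pi(f,g)$, as Coifman--Lions--Meyer--Semmes \cite{CLMS} do for div-curl products. The averages we use are quotients of Poisson integrals, $P[F\mu]/P[\mu]$, and Section \ref{sec:poisson} establishes three properties of them. They control the oscillation of RBMO functions. Their densities commute with a CZO, modulo two rank one terms, up to a kernel that can be estimated in absolute value, and such an estimate passes to tensor products. Finally, they are martingales along a conditioned random walk. Along this walk Harnack's inequality takes the place of doubling, and the method of Brossard \cite{Br}, Merryfield \cite{Me} and Rey \cite{Rey} turns a maximal estimate into a square function estimate.

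\section{Definitions and preliminaries}
\subsection{Basic notation}
The constants implicit in $\lesssim$ and $\sim$ may depend on $n$, the exponents, the structural constants of the spaces and the bounds of the CZOs. The pairing $\langle f,g\rangle=\int fg\ud\mu$ is bilinear, and $T^*$ is the transpose of $T$. The space $L^\infty_b$ consists of the bounded functions of bounded support, and $L^2_{\loc}$ carries the topology of $L^2$ convergence on bounded sets. An operator on $X_i$ acts on the product in the $i$th variable, and $T_I:=\prod_{i\in I}T_i$ for $I\subset\{1,\ldots,n\}$.

\subsection{Spaces and maximal functions}
A metric space $(X,d)$ is geometrically doubling if every ball can be covered by a bounded number of balls of half the radius. A non-zero Borel measure $\mu$ is upper doubling if there are $m\ge1$ and a positive function $\lambda(x,t)$, non-decreasing in $t$, such that
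$$
\mu(B(x,t))\le\lambda(x,t),\qquad\lambda(x,2t)\le2^m\lambda(x,t).
$$
As usual, we fix $\lambda$ so that also $\lambda(x,t)\sim\lambda(y,t)$ when $d(x,y)\le t$. This can always be arranged \cite{HYY}. Let
$$
Mf(x)=\sup_{B\ni x}\frac1{\mu(5B)}\int_B|f|\ud\mu,
$$
where $B$ runs over the balls with rational radii and centres in a fixed countable dense set. By \cite[Proposition 3.5]{Hy} and interpolation, $M$ is bounded on $L^q(\mu)$ for $q>1$.

\subsection{Calder\'on--Zygmund operators}
Let $\omega$ be non-negative, non-decreasing and subadditive on $[0,\infty)$, with $\omega(1)=1$ and $\int_0^1\omega(t)\ud t/t<\infty$. Subadditivity gives
\begin{equation}\label{eq:omega}
\omega(\theta t)\le(1+\theta)\omega(t)\quad(\theta,t>0),\qquad\omega(t)\ge t/2\quad(0<t\le1).
\end{equation}
A Dini kernel is a Borel function $K$, set to zero on the diagonal, such that
$$
|K(x,y)|\lesssim\frac1{\lambda(x,d(x,y))}
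$$
and, whenever $d(x,x')\le d(x,y)/2$,
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\omega\Big(\frac{d(x,x')}{d(x,y)}\Big)\frac1{\lambda(x,d(x,y))}.
$$
A CZO is a linear operator $T$ that is bounded on $L^q(\mu)$ for all $q\in(1,\infty)$ and satisfies $\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x)$ whenever $f,g\in L^\infty_b$ have supports at a positive distance. The identity is a CZO, and the transpose of a CZO is a CZO. Boundedness on $L^2(\mu)$ is known to suffice if $\mu$ is doubling, or if the kernel is H\"older continuous \cite{NTV1,BD}.

We include a proof of the following standard fact.
\begin{lem}\label{lem:lip}
If $T$ is a CZO, $\varphi$ is bounded and Lipschitz, and $f,g\in L^\infty_b$, then
$$
\langle[\varphi,T]f,g\rangle=\iint(\varphi(x)-\varphi(y))K(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x).
$$
\end{lem}
\begin{proof}
The integral converges absolutely, as $\int_{B(x,t)}d(x,y)|K(x,y)|\ud\mu(y)\lesssim t$. The identity is clear for separated supports. To extend it to the case $fg=0$, restrict $g$ to a closed set $F\subset\{g\ne0\}$ and $f$ to $\{d(\cdot,F)>\delta\}$, let $\delta\to0$, and use inner regularity.

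In general, partition the union of the supports into finitely many Borel sets $Q$ of diameter at most $\delta$. The identity holds for $(f1_Q,g1_{Q'})$ if $Q\ne Q'$. Subtracting from $\varphi$ one of its values on $Q$, we see that
$$
\sum_Q|\langle[\varphi,T](f1_Q),g1_Q\rangle|\lesssim\delta\operatorname{Lip}(\varphi)\|f\|_2\|g\|_2.
$$
The diagonal terms of the double integral also tend to zero with $\delta$, by dominated convergence.
\end{proof}

\subsection{RBMO spaces}
Following \cite{To,Hy}, $\|a\|_{\RBMO(\mu)}$ is the infimum of those $A$ for which there are numbers $a_B$ such that, for all balls $B\subset B'$,
\begin{equation}\label{eq:rbmo}
\int_B|a-a_B|\ud\mu\le A\mu(2B),\qquad|a_B-a_{B'}|\le A\Big(1+\int_{2B'\setminus B}\frac{\ud\mu(x)}{\lambda(c_B,d(x,c_B))}\Big).
\end{equation}
Here $c_B$ is the centre of $B$. The John--Nirenberg inequality \cite[Proposition 6.1]{Hy} implies that then
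\begin{equation}\label{eq:JN}
\int_B|a-a_B|^2\ud\mu\lesssim A^2\mu(2B).
\end{equation}

On the product space, let $\calB$ be the closed convex hull in $L^2_{\loc}(\mu)$ of the elementary symbols \eqref{eq:elem}, and define the seminorm
$$
\|b\|_{\RBMO_{\pr}(\mu)}:=\inf\{t>0\colon b\in t\calB\}.
$$
For $f,g\in L^\infty_b(\mu)$ set
$$
\Pi(f,g):=\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}\,T_If\cdot T_{I^c}^*g.
$$
The support of $T_If$ is bounded in the variables of $I^c$, and that of $T^*_{I^c}g$ is bounded in the variables of $I$. Hence $\Pi(f,g)$ is a boundedly supported $L^2$ function. Expanding the commutator gives
\begin{equation}\label{eq:form}
\langle\mathcal C_bf,g\rangle=\int b\,\Pi(f,g)\ud\mu
\end{equation}
for bounded $b$, and we use this formula to define $\mathcal C_b$ for all $b\in L^2_{\loc}(\mu)$.

\subsection{Martingales and square functions}
Consider a product of $n$ probability spaces with filtrations $(\calF^i_k)_{k=0}^\kappa$. Let $E^i_k$ be the conditional expectations and $D^i_k=E^i_k-E^i_{k-1}$. For a multi-index $k$ we write $\calF_k=\bigotimes_i\calF^i_{k_i}$, $E_k=\prod_iE^i_{k_i}$ and $D_k=\prod_iD^i_{k_i}$. We also set $\mathbf 1=(1,\ldots,1)$ and
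$$
\calS u=\Big(\sum_{k\in\{1,\ldots,\kappa\}^n}|D_ku|^2\Big)^{1/2}.
$$
Iterating Doob's inequality gives $\|\max_k|E_ku|\|_q\lesssim\|u\|_q$ for $q>1$. No constant below depends on $\kappa$.

For regular filtrations the next estimate is due to Brossard \cite{Br} when $n=2$, and to Rey \cite{Rey} in general. The argument is that of \cite{Rey}, based on a martingale form of Merryfield's inequality \cite{Me}. We give it in full because we have a predictable majorant instead of regularity.

\begin{lem}\label{lem:brossard}
Let $u$ be bounded and $\calF_{\kappa\mathbf 1}$-measurable. Suppose that $\Lambda_k$ is $\calF_k$-measurable, and that $|E_lu|\le\Lambda_k$ whenever $l-k\in\{0,1\}^n$. Then $\E\calS u\lesssim\E\Lambda$, where $\Lambda=\max_k\Lambda_k$.
\end{lem}
\begin{proof}
We may assume that $u$ is real. Let $\chi$ also be real, bounded and $\calF_{\kappa\mathbf 1}$-measurable. Suppose first that $n=1$, and write $u_k=E_ku$, $\chi_k=E_k\chi$ and
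$$
\alpha=\chi_{k-1}D_ku,\qquad\beta=u_kD_k\chi,\qquad\gamma=u_{k-1}D_k\chi.
$$
Then $u_k\chi_k-u_{k-1}\chi_{k-1}=\alpha+\beta$ and $\E[u_{k-1}\chi_{k-1}(\alpha+\beta)]=\E[\alpha\gamma]$, so that
$$
\E(u_k\chi_k)^2-\E(u_{k-1}\chi_{k-1})^2=\E[(\alpha+\beta)^2+2\alpha\gamma]\ge\tfrac12\E\alpha^2-2\E(\beta+\gamma)^2.
$$
Summing over $k$ gives
$$
\sum_k\|D_ku\cdot E_{k-1}\chi\|_2^2\le2\|u\chi\|_2^2+4\sum_k\|(E_k+E_{k-1})u\cdot D_k\chi\|_2^2.
$$
For general $n$ we apply this in one variable at a time, with the others frozen, and get
\begin{equation}\label{eq:merry}
\sum_k\|D_ku\cdot E_{k-\mathbf 1}\chi\|_2^2\lesssim\sum_{I}\sum_{(k_i)_{i\in I}}\Big\|\Big(\prod_{i\in I}(E^i_{k_i}+E^i_{k_i-1})\Big)u\cdot\Big(\prod_{i\in I}D^i_{k_i}\Big)\chi\Big\|_2^2.
\end{equation}

Take $\chi=1_{\{\Lambda\le\tau\}}$. The term $I=\emptyset$ is at most $\E[\Lambda^21_{\{\Lambda\le\tau\}}]$. For $I\ne\emptyset$, let $k'_i=k_i-1$ if $i\in I$ and $k'_i=\kappa$ otherwise. The event $\{\Lambda_{k'}>\tau\}$ belongs to $\calF_{k'}$ and $\chi$ vanishes on it. So the second factor on the right of \eqref{eq:merry} vanishes on it too, while off this event the first factor is at most $2^n\tau$ in absolute value. By orthogonality, the sum over $(k_i)_{i\in I}$ is therefore at most $4^n\tau^2\|1-\chi\|_2^2=4^n\tau^2\PP(\Lambda>\tau)$.

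By Doob's inequality, $\min_kE_k\chi\ge1/2$ outside an event of probability $\lesssim\PP(\Lambda>\tau)$. Chebyshev's inequality and \eqref{eq:merry} now yield
$$
\PP(\calS u>\tau)\lesssim\PP(\Lambda>\tau)+\tau^{-2}\E[\Lambda^21_{\{\Lambda\le\tau\}}].
$$
It remains to integrate over $\tau>0$.
\end{proof}

We will also use the well-known fact that inequalities between $L^1$ norms tensorise. Compare Treil \cite{Tr} for a similar iteration in product $H^1$.
\begin{lem}\label{lem:fubini}
Let $U_i$ and $W_i$ be linear maps from a vector space $Y_i$ into $L^1$ spaces of $\sigma$-finite measures, with $\|U_iv\|_1\le C_i\|W_iv\|_1$. Then
$$
\|(U_1\otimes\cdots\otimes U_n)v\|_1\le C_1\cdots C_n\|(W_1\otimes\cdots\otimes W_n)v\|_1
$$
for all $v$ in the algebraic tensor product $Y_1\otimes\cdots\otimes Y_n$.
\end{lem}
\begin{proof}
Applying all the maps except the $i$th and freezing their variables leaves an element of $Y_i$. By Fubini's theorem we can thus replace $U_i$ by $W_i$ one index at a time.
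\end{proof}

\section{Poisson averages}\label{sec:poisson}
In this section we work on a single space $(X,d,\mu)$. Replace $d$ by $d^{1/2}$ and $\lambda(x,t)$ by $\lambda(x,t^2)$. This preserves the assumptions on the space, with a new $m$. A CZO remains a CZO, and the conditions \eqref{eq:rbmo} only become weaker. It is therefore enough to prove Theorem \ref{thm:main} after this change, which stays in force until the end of Section \ref{sec:proof}.

Assouad's theorem \cite{As} says that the square root of a geometrically doubling metric has a bi-Lipschitz embedding into a Euclidean space. So we have an integer $N\ge m+2$, a constant $L\ge1$ and a map $\iota$ from $X$ into the boundary of $\HH=\R^{N-1}\times(0,\infty)$ such that
$$
L^{-1}d(x,y)\le|\iota x-\iota y|\le d(x,y).
$$
For $z\in\HH$ define
$$
\varphi_z(x)=\frac{|z-\iota x|^{-N}}{\int|z-\iota y|^{-N}\ud\mu(y)},\qquad\langle f\rangle_z=\int f\varphi_z\ud\mu.
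$$
The denominator is finite since $N>m$, and $\varphi_z$ is a bounded Lipschitz probability density. Since $|z-\iota x|\ge z_N$, we have the Harnack inequality
\begin{equation}\label{eq:harnack}
\varphi_{z'}\le3^N\varphi_z\qquad\text{if }|z'-z|\le z_N/2.
\end{equation}
All the estimates of this section are uniform in $z$.

\subsection*{Normalisation}
Fix $z$ and write $\rho(x)=|z-\iota x|$. Then
\begin{equation}\label{eq:rho}
|\rho(x)-\rho(y)|\le d(x,y)\le L(\rho(x)+\rho(y)).
\end{equation}
Choose $x_0$ with $\rho(x_0)\le2\inf\rho$, and let $V(t)=\lambda(x_0,t)$. As $d(x,x_0)\le3L\rho(x)$, we have
$$
\mu(\{\rho\le t\})\lesssim V(t),\qquad\lambda(x,\rho(x))\sim V(\rho(x)).
$$

Doubling $t$ multiplies $t^{-N}V(t)$ by a factor in $[2^{-N},1/4]$. Hence there is $R>0$ with $R^{-N}V(R)\sim\int\rho^{-N}\ud\mu$. Rescale all lengths so that $R=1$. Then multiply $\mu$ and $\lambda$ by a constant, and divide the kernels by it, so that $\int\rho^{-N}\ud\mu=1$. These operations do not change the CZOs, the operator $M$, the RBMO norm, the measure $\varphi_z\ud\mu$ or the structural constants. When $z$ is fixed we may therefore assume that $V(1)\sim1$ and
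\begin{equation}\label{eq:norm}
\varphi_z=\rho^{-N},\qquad V(t)\gtrsim t^m\quad(t\le1),\qquad V(t)\lesssim t^m\quad(t\ge1).
\end{equation}
In this normalisation let $A_j=\{2^j\le\rho<2^{j+1}\}$, $j\in\Z$, and
$$
w_z:=\varphi_z+1_{\{\rho\ge1\}}\frac{\omega(1/\rho)}{V(\rho)}.
$$
In the original normalisation, $w_z$ denotes the density of this same measure $w_z\ud\mu$. From $N\ge m+2$, \eqref{eq:norm} and \eqref{eq:omega} we get
\begin{equation}\label{eq:moment}
\int\rho\varphi_z\ud\mu\lesssim1,\qquad(1+\rho)\varphi_z\lesssim w_z.
\end{equation}

\begin{lem}\label{lem:tail}
For $F\ge0$ we have $\int Fw_z\ud\mu\lesssim\langle F+MF\rangle_z$. In particular, $\int w_z\ud\mu\lesssim1$.
\end{lem}
\begin{proof}
By \eqref{eq:moment} there is a constant $C_0$ such that $\int_{\{\rho\le C_0\}}\varphi_z\ud\mu\ge1/2$. If $\rho(x)\le C_0$ and $j\ge0$, then $A_j\cup\{x\}$ lies in a ball $B$ from the definition of $M$ with $\mu(5B)\lesssim V(2^j)$. By the Dini condition,
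$$
\sum_{j\ge0}\frac{\omega(2^{-j})}{V(2^j)}\int_{A_j}F\ud\mu\lesssim MF(x).
$$
Integrate this over $\{\rho\le C_0\}$ against $\varphi_z\ud\mu$.
\end{proof}

\subsection*{Oscillation of RBMO functions}
\begin{lem}\label{lem:garsia}
We have $\big\langle|a-\langle a\rangle_z|^2\big\rangle_z\lesssim\|a\|_{\RBMO(\mu)}^2$.
\end{lem}
\begin{proof}
Suppose that \eqref{eq:rbmo} holds with $A=1$. Let $j_0$ be the least index with $A_{j_0}\ne\emptyset$, and let $B_j=B(x_0,8L2^j)\supset A_j$. For $j\ge j_0$ we have $\rho\lesssim2^j$ on $2B_j$, and so
\begin{equation}\label{eq:mass}
\sum_{j\ge j_0}2^{-jN}\mu(2B_j)\lesssim\int\rho^{-N}\ud\mu=1.
\end{equation}
Let $j_1=\max(j_0,0)$ and $c=a_{B_{j_1}}$. If $j_0\le j\le0$, then \eqref{eq:rbmo}, \eqref{eq:norm} and \eqref{eq:mass} give
$$
|a_{B_j}-c|\lesssim1+\sum_{l=j}^0\frac{\mu(2B_l)}{V(2^l)}\lesssim1+\sum_{l\le0}2^{l(N-m)}\lesssim1.
$$
If $j\ge j_1$, the bound $\mu(2B_l)\lesssim V(2^l)$ gives in the same way $|a_{B_j}-c|\lesssim1+j$. Thus, by \eqref{eq:JN},
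$$
\int|a-c|^2\varphi_z\ud\mu\lesssim\sum_{j_0\le j\le0}2^{-jN}\mu(2B_j)+\sum_{j>0}(1+j)^22^{j(m-N)}\lesssim1.
$$
Replacing $c$ by $\langle a\rangle_z$ can only decrease the left side.
\end{proof}

\subsection*{Commutators with Poisson densities}
\begin{prop}\label{prop:kernel}
Let $T$ be a CZO, and let $r,s\in(1,\infty)$ be such that $\eps:=1/r+1/s-1\in(0,1/m)$. For every $z\in\HH$ there is a kernel $H_z$ such that
\begin{equation}\label{eq:expand}
\langle[\varphi_z,T]f,g\rangle=\langle Tf\rangle_z\langle g\rangle_z-\langle f\rangle_z\langle T^*g\rangle_z+\iint H_z(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x)
\end{equation}
for $f,g\in L^\infty_b$, and such that for all measurable $f,g\ge0$
\begin{equation}\label{eq:dom}
\iint|H_z(x,y)|f(y)g(x)\ud\mu(y)\ud\mu(x)\lesssim\|f\|_{L^r(w_z\ud\mu)}\|g\|_{L^s(w_z\ud\mu)}.
\end{equation}
\end{prop}
\begin{proof}
We assume \eqref{eq:norm} and drop the subscript $z$. By Lemma \ref{lem:lip}, \eqref{eq:expand} holds with
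$$
H(x,y)=(\varphi(x)-\varphi(y))K(x,y)-\varphi(x)T^*\varphi(y)+T\varphi(x)\varphi(y).
$$
Let $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$. Split $K=K_0+K'$, where $K_0$ is the restriction of $K$ to the symmetric set $\bigcup_jA_j\times A_j^*$. Then $H=H_0+H_1-H_2$, where
\begin{align*}
H_0(x,y)&=(\varphi(x)-\varphi(y))K_0(x,y),\\
H_1(x,y)&=\varphi(x)[K'(x,y)-T^*\varphi(y)],\\
H_2(x,y)&=\varphi(y)[K'(x,y)-T\varphi(x)].
\end{align*}
Transposing $T$ interchanges $H_1$ and $H_2$, so it suffices to treat $H_1$ and $H_0$.

We begin with $H_1$. If $y\in A_j$ and $x\notin A_j^*$, then $d(x,y)\ge\rho(y)/2$ by \eqref{eq:rho}. Hence $|K'(x,y)|\lesssim1/V(\rho(y))$. We claim that for all $x,x',y$
\begin{equation}\label{eq:far}
|K'(x,y)-K'(x',y)|\lesssim(1+\rho(x)+\rho(x'))w(y).
\end{equation}
If $\rho(y)<1$, this follows from $1/V(\rho(y))\lesssim\rho(y)^{-m}\le\varphi(y)$. Let then $\rho(y)\ge1$ and $\theta=(\rho(x)+\rho(x'))/\rho(y)$. By \eqref{eq:omega} it is enough to bound the left side by a multiple of $\omega(\theta)/V(\rho(y))$. For $\theta>1/(4L)$ the size estimate does this. For $\theta\le1/(4L)$ and $y\in A_j$, both $x$ and $x'$ lie outside $A_j^*$, and
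$$
d(x,x')\le L\theta\rho(y)\le2L\theta\,d(x,y)\le d(x,y)/2.
$$
So the regularity of $K$ applies, and \eqref{eq:far} follows.

Set $\eta=\sum_j1_{A_j}T^*(\varphi1_{A_j^*})$. The kernel representation, applied to bounded truncations of $\varphi1_{X\setminus A_j^*}\in L^1\cap L^2$, shows that almost everywhere
$$
T^*\varphi(y)=\eta(y)+\int K'(x',y)\varphi(x')\ud\mu(x').
$$
Since $\int\varphi\ud\mu=1$, we get from \eqref{eq:far} and \eqref{eq:moment} that
$$
|H_1(x,y)|\lesssim w(x)\big(w(y)+|\eta(y)|\big).
$$
The boundedness of $T^*$ on $L^{r'}(\mu)$ gives
$$
\int|\eta|^{r'}\varphi^{1-r'}\ud\mu\lesssim\sum_j2^{jN(r'-1)}\int_{A_j^*}\varphi^{r'}\ud\mu\lesssim\sum_j\int_{A_j^*}\varphi\ud\mu=3.
$$
As $\varphi\le w$ and $\int w\ud\mu\lesssim1$, H\"older's inequality proves \eqref{eq:dom} for $H_1$.

We turn to $H_0$. By \eqref{eq:rho} we have $|H_0|\lesssim\sum_j2^{-jN}\Gamma_j$, where
$$
\Gamma_j(x,y)=2^{-j}d(x,y)|K(x,y)|1_{A_j}(x)1_{A_j^*}(y).
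$$
This kernel vanishes unless $d(x,y)\lesssim2^j$. Let $\gamma=1/(1-\eps)$. Splitting according to $d(x,y)\sim2^{j-l}$, we find for $x\in A_j$ that
$$
\int\Gamma_j(x,y)^\gamma\ud\mu(y)\lesssim\sum_{l\ge0}2^{-l\gamma}\lambda(x,2^{j-l})^{1-\gamma}\lesssim V(2^j)^{1-\gamma}\sum_{l\ge0}2^{-l\gamma(1-m\eps)}\lesssim V(2^j)^{-\eps\gamma}.
$$
The same bound holds for the integral in $x$. Since $1/r+1/s+1/\gamma=2$, Young's inequality for integral operators yields
\begin{align*}
2^{-jN}\iint\Gamma_j(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x)&\lesssim2^{-jN}V(2^j)^{-\eps}\|f1_{A_j^*}\|_{L^r(\mu)}\|g1_{A_j}\|_{L^s(\mu)}\\
&\le c_j\|f\|_{L^r(w\ud\mu)}\|g\|_{L^s(w\ud\mu)},
\end{align*}
where $c_j=2^{-jN}V(2^j)^{-\eps}(\inf_{A_j^*}w)^{-1-\eps}$. For $j\le0$ we use $w\ge\varphi$ and \eqref{eq:norm} to get $c_j\lesssim2^{j\eps(N-m)}$. For $j\ge1$ we have $w\gtrsim2^{-j}/V(2^j)$ on $A_j^*$, and so
$$
c_j\lesssim2^{j(1+\eps-N)}V(2^j)\lesssim2^{-j(1-\eps)}.
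$$
Thus $\sum_jc_j\lesssim1$, which proves \eqref{eq:dom} for $H_0$.
\end{proof}

\subsection*{A conditioned random walk}
The next construction is a discrete form of Doob's conditioned Brownian motion \cite{Doob}. Reading Poisson integrals as martingales in order to compare maximal and square functions goes back to Burkholder--Gundy--Silverstein \cite{BGS}. On products of doubling spaces, spline averages are realised as martingales for the same purpose in \cite{FSD}.

\begin{lem}\label{lem:walk}
Let $z_0\in\HH$. There are a random point $\xi\in X$ with law $\varphi_{z_0}\ud\mu$ and random points $Z_0=z_0,Z_1,Z_2,\ldots$ in $\HH$ with the following properties, where $\calF_k=\sigma(Z_0,\ldots,Z_k)$.
\begin{enumerate}
\item We have $|Z_{k+1}-Z_k|=(Z_k)_N/2$.
\item The conditional law of $\xi$ given $\calF_k$ is $\varphi_{Z_k}\ud\mu$.
\item Up to null sets, $\xi$ is measurable with respect to $\sigma(\bigcup_k\calF_k)$.
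\end{enumerate}
\end{lem}
\begin{proof}
The function $P(z,x)=z_N|z-\iota x|^{-N}$ is harmonic in $z\in\HH$. Let $\sigma_z$ be the uniform probability measure on the sphere $\{|z'-z|=z_N/2\}$. Choose $\xi$ with the stated law. Given $\xi=x$, let $(Z_k)$ be the Markov chain with transition law
$$
\frac{P(z',x)}{P(z,x)}\ud\sigma_z(z').
$$
This has total mass one by the mean value property, and (1) holds. The joint law of $(\xi,Z_1,\ldots,Z_k)$ is a constant multiple of $P(z_k,x)\ud\mu(x)\prod_{l=1}^k\ud\sigma_{z_{l-1}}(z_l)$, which gives (2).

For (3) it suffices to show that $Z_k\to\iota\xi$ almost surely. Condition on $\xi=x$ and write $t_k=(Z_k)_N$. For every positive harmonic $v$, the process $v(Z_k)/P(Z_k,x)$ is a positive martingale. Taking $v(z)=z_N$ and $v=1$, we see that $|Z_k-\iota x|^N$ and $|Z_k-\iota x|^N/t_k$ have finite limits almost surely. If the first limit is positive, then, as $t_k\le|Z_k-\iota x|$, the sequence $t_k$ has a finite positive limit. This has probability zero. Indeed, the transition densities are bounded from below, so at each step $t_{k+1}\le3t_k/4$ has conditional probability bounded from below, and it occurs infinitely often almost surely.
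\end{proof}

\section{The product RBMO upper bound}\label{sec:proof}
In view of \eqref{eq:form}, Theorem \ref{thm:main} takes the following form.

\begin{thm}\label{thm:bilinear}
Let $T_i$ be a CZO on $(X_i,d_i,\mu_i)$, $i=1,\ldots,n$, and let $p\in(1,\infty)$. For all $f,g\in L^\infty_b(\mu)$ we have
$$
\Big|\int b\,\Pi(f,g)\ud\mu\Big|\lesssim\|b\|_{\RBMO_{\pr}(\mu)}\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\mu)}.
$$
\end{thm}

\begin{proof}
Write $\Pi=\Pi(f,g)$. Since $\Pi$ is a boundedly supported $L^2$ function, the integral is continuous in $b\in L^2_{\loc}$, and we may assume that $b$ is an elementary symbol \eqref{eq:elem}. We may also assume that $f$ and $g$ are finite sums of tensor products of functions in $L^\infty_b(\mu_i)$. Indeed, such sums approximate them in $L^4\cap L^p\cap L^{p'}$ with supports in a fixed bounded set, and $\Pi\colon L^4\times L^4\to L^2$ is continuous. For single tensors we have
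\begin{equation}\label{eq:tensor}
\Pi\Big(\bigotimes_if_i,\bigotimes_ig_i\Big)=\bigotimes_i\big(g_iT_if_i-f_iT_i^*g_i\big).
\end{equation}
In particular, $\Pi$ has integral zero in each variable. Normalising $\|f\|_p=\|g\|_{p'}=1$, we will show that
\begin{equation}\label{eq:goal}
\sum_{j_1,\ldots,j_n}\Big|\int\Pi\cdot a^1_{j_1}\otimes\cdots\otimes a^n_{j_n}\ud\mu\Big|\lesssim1
\end{equation}
for all admissible families $(a^i_j)_j$.

We use Section \ref{sec:poisson} in every factor, with common values of $m$ and $N$. For $z=(z^1,\ldots,z^n)\in\HH^n$ let $\varphi_z=\bigotimes_i\varphi_{z^i}$, $w_z=\bigotimes_iw_{z^i}$ and $\langle F\rangle_z=\int F\varphi_z\ud\mu$.

\subsection*{The averages of $\Pi$}
Fix $0<\eps<\min(1/m,p-1,p'-1)$ and let
$$
q=1+\eps,\qquad r=p/q,\qquad s=p'/q.
$$
Then $r,s>1$ and $1/r+1/s=q$. We claim that there is a function $\Phi\ge0$ such that
\begin{equation}\label{eq:pointwise}
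\|\Phi\|_{L^q(\mu)}\lesssim1\qquad\text{and}\qquad|\langle\Pi\rangle_z|\lesssim\langle\Phi\rangle_z^q\quad\text{for all }z\in\HH^n.
\end{equation}

For single tensors, \eqref{eq:tensor} gives $\langle\Pi\rangle_z=\prod_i\langle[\varphi_{z^i},T_i]f_i,g_i\rangle$. Expand each factor by \eqref{eq:expand}. By bilinearity we obtain, also for our $f$ and $g$,
$$
\langle\Pi\rangle_z=\sum_{I\cap J=\emptyset}(-1)^{|J|}\iint\prod_{i=1}^nG_i^{I,J}(x_i,y_i)\,T_If(y)\,T_J^*g(x)\ud\mu(y)\ud\mu(x).
$$
Here $G_i^{I,J}=\varphi_{z^i}\otimes\varphi_{z^i}$ if $i\in I\cup J$, and $G_i^{I,J}=H_{z^i}$ otherwise. Each of these kernels satisfies \eqref{eq:dom}, the first by H\"older's inequality. Take absolute values inside and apply \eqref{eq:dom} in one pair $(x_i,y_i)$ at a time. This gives
$$
|\langle\Pi\rangle_z|\lesssim\|f^\sharp\|_{L^r(w_z\ud\mu)}\|g^\sharp\|_{L^s(w_z\ud\mu)},\qquad f^\sharp=\sum_I|T_If|,\quad g^\sharp=\sum_J|T_J^*g|.
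$$
Let $\mathcal M=(\operatorname{Id}+M_n)\cdots(\operatorname{Id}+M_1)$, where $M_i$ is the maximal operator of $X_i$, and set
$$
\Phi=\mathcal M\big((f^\sharp)^r\big)+\mathcal M\big((g^\sharp)^s\big).
$$
Applying Lemma \ref{lem:tail} in each variable gives $|\langle\Pi\rangle_z|\lesssim\langle\Phi\rangle_z^{1/r+1/s}$. Moreover, $\|\Phi\|_q\lesssim\|f^\sharp\|_p^r+\|g^\sharp\|_{p'}^s\lesssim1$. This proves \eqref{eq:pointwise}.

\subsection*{The square function of $\Pi$}
Let $R\ge2$ and $o=(0,\ldots,0,R)\in\HH$. Take independent pairs $(\xi_i,(Z^i_k)_k)$, $i=1,\ldots,n$, from Lemma \ref{lem:walk}, all started at $o$. Write $\xi=(\xi_1,\ldots,\xi_n)$ and $Z_k=(Z^1_{k_1},\ldots,Z^n_{k_n})$. By independence, $E_k[F(\xi)]=\langle F\rangle_{Z_k}$ whenever $F(\xi)$ is integrable.

Fix $\kappa$ and let $u=E_{\kappa\mathbf 1}[\Pi(\xi)]$, which is bounded by \eqref{eq:harnack}. If $l-k\in\{0,1\}^n$, then \eqref{eq:pointwise} and \eqref{eq:harnack} give
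$$
|E_lu|=|\langle\Pi\rangle_{Z_l}|\lesssim\langle\Phi\rangle_{Z_l}^q\lesssim\langle\Phi\rangle_{Z_k}^q=\big(E_k[\Phi(\xi)]\big)^q.
$$
Since $q>1$, Lemma \ref{lem:brossard} and Doob's inequality yield
\begin{equation}\label{eq:square}
\E\calS u\lesssim\E\max_k\big(E_k[\Phi(\xi)]\big)^q\lesssim\E[\Phi(\xi)^q].
\end{equation}

\subsection*{The pairing with the symbol}
Consider first a single factor. Fefferman's inequality \cite{Ga} states that if $v\in L^2(\calF_\kappa)$ and $h\in L^2$ with $E_0h=0$, then
$$
|\E[vh]|\lesssim\E\calS v\cdot\sup_{k\ge1}\big\|E_k|h-E_{k-1}h|^2\big\|_\infty^{1/2}.
$$
For $a\in\RBMO(\mu_i)$ let $\tilde a=a-\langle a\rangle_o$ and $h=\tilde a(\xi_i)$. By \eqref{eq:harnack} and Lemma \ref{lem:garsia},
$$
E^i_k|h-E^i_{k-1}h|^2=\big\langle|a-\langle a\rangle_{Z^i_{k-1}}|^2\big\rangle_{Z^i_k}\lesssim\|a\|_{\RBMO(\mu_i)}^2.
$$
Apply this to $a=\sum_jc_ja^i_j$ with suitable unimodular $c_j$, and then use Khintchine's inequality. With independent random signs $\epsilon_k$ we get
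$$
\sum_j\big|\E[v\,\tilde a^i_j(\xi_i)]\big|\lesssim\E\E_\epsilon\Big|\sum_{k=1}^\kappa\epsilon_kD^i_kv\Big|,\qquad v\in L^2(\calF^i_\kappa).
$$

Both sides are $L^1$ norms of linear functions of $v$, so Lemma \ref{lem:fubini} applies. Its conclusion extends by continuity to all of $L^2(\calF_{\kappa\mathbf 1})$. Hence
$$
\sum_{j_1,\ldots,j_n}\Big|\E\Big[u\prod_i\tilde a^i_{j_i}(\xi_i)\Big]\Big|\lesssim\E\E_\epsilon\Big|\sum_k\epsilon^1_{k_1}\cdots\epsilon^n_{k_n}D_ku\Big|\le\E\calS u.
$$
Now use \eqref{eq:square} and let $\kappa\to\infty$. By Lemma \ref{lem:walk}(3), $u\to\Pi(\xi)$ in $L^2$. The law of $\xi$ is a constant multiple of $\Theta_R\ud\mu$, where
$$
\Theta_R(x)=\prod_i\big(1+R^{-2}|\iota_ix_i|^2\big)^{-N/2}\le1.
$$
Cancelling this constant from both sides, we arrive at
\begin{equation}\label{eq:almost}
\sum_{j_1,\ldots,j_n}\Big|\int\Pi\cdot\big(\tilde a^1_{j_1}\otimes\cdots\otimes\tilde a^n_{j_n}\big)\Theta_R\ud\mu\Big|\lesssim\int\Phi^q\Theta_R\ud\mu\lesssim1,
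\end{equation}
uniformly in $R$.

It remains to let $R\to\infty$. By \eqref{eq:harnack} and Lemma \ref{lem:garsia}, the average $\langle a^i_j\rangle_o$ changes by a bounded amount when $R$ is multiplied by a factor in $[1,3/2]$. So it is $O(\log R)$. On the support of $\Pi$ we have $\Theta_R=1+O(R^{-2})$. As the families are finite, replacing $\Theta_R$ by $1$ changes the left side of \eqref{eq:almost} by $O(R^{-2}\log^nR)$, with a constant that depends on the functions but not on $R$. After this replacement we may write $a^i_j$ for $\tilde a^i_j$, because $\Pi$ has integral zero in each variable. In the limit we obtain \eqref{eq:goal}.
\end{proof}

\section{Properties of $\RBMO_{\pr}(\mu)$}\label{sec:space}
We return to the original metrics and verify the claims made about the space of symbols.

\begin{prop}\label{prop:space}
The following statements hold.
\begin{enumerate}
\item If $n=1$, then $\RBMO_{\pr}(\mu)=\RBMO(\mu)$.
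\item If $S_i$ is a CZO on $X_i$, $i=1,\ldots,n$, and $\phi\in L^\infty_b(\mu)$, then
$$
\|S_1\cdots S_n\phi\|_{\RBMO_{\pr}(\mu)}\lesssim\|\phi\|_\infty.
$$
\item If each $X_i$ is a Euclidean space with Lebesgue measure and $\lambda(x,t)=|B(x,t)|$, then $\|b\|_{\RBMO_{\pr}(\mu)}\sim\|b\|_{\BMO_{\pr}}$ for all $b\in L^2_{\loc}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The elementary symbols form the unit ball of $\RBMO(\mu)$, which is convex. It is also closed in $L^2_{\loc}$. Indeed, along a convergent sequence the numbers $a_B$ stay bounded for each $B$ by \eqref{eq:rbmo}, and their limits along a subnet serve for the limit function.

(2) We first recall the case $n=1$, which is in \cite{To,BD} for H\"older kernels. Let $S$ have kernel $K$, let $|\phi|\le1$, and set $a=S\phi$ and
$$
a_B=\int_{X\setminus2B}K(c_B,y)\phi(y)\ud\mu(y).
$$
The $L^2$ bound gives $\int_B|S(\phi1_{2B})|\ud\mu\lesssim\mu(2B)$, and the Dini condition gives $|S(\phi1_{X\setminus2B})-a_B|\lesssim1$ on $B$. For $B\subset B'$ we have
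$$
|a_B-a_{B'}|\le\int_{X\setminus2B'}|K(c_B,y)-K(c_{B'},y)|\ud\mu(y)+\Big(\int_{2B\setminus B}+\int_{2B'\setminus B}\Big)|K(c_B,y)|\ud\mu(y).
$$
The first two integrals are bounded, and the third is dominated by the one in \eqref{eq:rbmo}. Thus $\|S\phi\|_{\RBMO}\lesssim1$.

It follows that for finitely many disjoint bounded sets $Q^i_j\subset X_i$ the family $(S_i1_{Q^i_j})_j$ is a bounded multiple of an admissible family. This proves (2) when $\phi$ is a linear combination of the indicators of the sets $Q^1_{j_1}\times\cdots\times Q^n_{j_n}$. Every $\phi\in L^\infty_b(\mu)$ is an $L^2$ limit of such functions bounded by $\|\phi\|_\infty$, and $\calB$ is closed.

(3) In this case $\RBMO(\mu_i)=\BMO$, see \cite{Hy}. Let $L^2_0$ consist of the compactly supported $L^2$ functions with integral zero in each variable $x_i$. We use the following classical facts, see \cite{CF1,CF2,LPPW}. The space $\BMO_{\pr}$ is the dual of the product Hardy space $H^1$. The space $L^2_0$ is dense in $H^1$, and $\|F\|_{H^1}\lesssim|Q|^{1/2}\|F\|_2$ if $F\in L^2_0$ is supported in a product of cubes $Q$. Finally,
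$$
\|F\|_{H^1}\sim\sum\|R_1\cdots R_nF\|_1\sim\Big\|\Big(\sum_Q|\langle F,\psi_Q\rangle|^2\frac{1_Q}{|Q|}\Big)^{1/2}\Big\|_1.
$$
Here each $R_i$ runs over the identity and the Riesz transforms of $X_i$, and $(\psi_Q)$ is the tensor product Meyer wavelet basis, indexed with multiplicity by dyadic rectangles.

For compactly supported $F\in L^2$ let $\|F\|_*=\sup_{b\in\calB}|\langle b,F\rangle|$. The set $\calB$ is closed, convex and balanced, so the bipolar theorem gives
$$
\|b\|_{\RBMO_{\pr}(\mu)}=\sup\{|\langle b,F\rangle|\colon\|F\|_*\le1\}.
$$
Any single constant function is an admissible family. Testing with constants in one variable and indicators in the others shows that $\|F\|_*<\infty$ forces $F\in L^2_0$. It thus suffices to prove that $\|F\|_*\sim\|F\|_{H^1}$ on $L^2_0$.

By (2) we have $\|R_1\cdots R_nF\|_1\lesssim\|F\|_*$, which is one direction. For the other, let $(a_j)$ be admissible on one factor. One-parameter duality and Khintchine's inequality give, for $v\in L^2_0(X_i)$,
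$$
\sum_j|\langle v,a_j\rangle|\lesssim\|v\|_{H^1}\lesssim\E_\epsilon\Big\|\sum_Q\epsilon_Q\langle v,\psi_Q\rangle\frac{1_Q}{|Q|^{1/2}}\Big\|_1.
$$
Lemma \ref{lem:fubini} now shows that $|\langle b,F\rangle|\lesssim\|F\|_{H^1}$ for every elementary symbol $b$ and every $F\in L^2_0(X_1)\otimes\cdots\otimes L^2_0(X_n)$. Approximation in $L^2$ within a fixed product of cubes extends this to all $F\in L^2_0$. Taking the closed convex hull in $b$ gives $\|F\|_*\lesssim\|F\|_{H^1}$.
\end{proof}

\begin{rem}
Theorem \ref{thm:bilinear} and Proposition \ref{prop:space}(2) answer the question of the Introduction. In dual form they say that for all CZOs $S_i$ and $T_i$ and all $f,g\in L^\infty_b(\mu)$,
$$
\|S_1\cdots S_n\Pi(f,g)\|_{L^1(\mu)}\lesssim\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\mu)}.
$$
This applies, for example, to Cauchy transforms with respect to any planar measures of linear growth for which they are $L^2$ bounded.
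\end{rem}

\begin{thebibliography}{99}

\bibitem{AMV} E. Airta, H. Martikainen, E. Vuorinen, Modern singular integral theory with mild kernel regularity, arXiv:2006.05807.

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\R^n$, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{Br} J. Brossard, Comparaison des ``normes'' $L_p$ du processus croissant et de la variable maximale pour les martingales r\'eguli\`eres \`a deux indices. Th\'eor\`eme local correspondant, Ann. Probab. 8 (1980), 1183--1188.

\bibitem{BD} T. A. Bui, X. T. Duong, Hardy spaces, regularized BMO spaces and the boundedness of Calder\'on--Zygmund operators on non-homogeneous spaces, J. Geom. Anal. 23 (2013), 895--932.

\bibitem{BGS} D. L. Burkholder, R. F. Gundy, M. L. Silverstein, A maximal function characterization of the class $H^p$, Trans. Amer. Math. Soc. 157 (1971), 137--153.

\bibitem{CF1} S.-Y. A. Chang, R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, Ann. of Math. 112 (1980), 179--201.

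\bibitem{CF2} S.-Y. A. Chang, R. Fefferman, Some recent developments in Fourier analysis and $H^p$-theory on product domains, Bull. Amer. Math. Soc. 12 (1985), 1--43.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{CRW} R. Coifman, R. Rochberg, G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976), 611--635.

\bibitem{DO} L. Dalenc, Y. Ou, Upper bound for multi-parameter iterated commutators, Publ. Mat. 60 (2016), 191--220.

\bibitem{Doob} J. L. Doob, Conditional Brownian motion and the boundary limits of harmonic functions, Bull. Soc. Math. France 85 (1957), 431--458.

\bibitem{DLOWY} X. T. Duong, J. Li, Y. Ou, B. D. Wick, D. Yang, Product BMO, little BMO and Riesz commutators in the Bessel setting, arXiv:1609.01368.

\bibitem{FS} S. H. Ferguson, C. Sadosky, Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures, J. Anal. Math. 81 (2000), 239--267.

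\bibitem{Ga} A. M. Garsia, Martingale Inequalities: Seminar Notes on Recent Progress, Benjamin, 1973.

\bibitem{Hy} T. Hyt\"onen, A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa, Publ. Mat. 54 (2010), 485--504.

\bibitem{HM} T. Hyt\"onen, H. Martikainen, Non-homogeneous $T1$ theorem for bi-parameter singular integrals, Adv. Math. 261 (2014), 220--273.

\bibitem{HYY} T. Hyt\"onen, Da. Yang, Do. Yang, The Hardy space $H^1$ on non-homogeneous metric spaces, Math. Proc. Cambridge Philos. Soc. 153 (2012), 9--31.

\bibitem{LPPW} M. Lacey, S. Petermichl, J. Pipher, B. D. Wick, Multiparameter Riesz commutators, Amer. J. Math. 131 (2009), 731--769.

\bibitem{LNWW} J. Li, T. T. T. Nguyen, L. A. Ward, B. D. Wick, Nonhomogeneous $T(1)$ theorem on product quasimetric spaces, arXiv:2101.04254.

\bibitem{Me} K. G. Merryfield, On the area integral, Carleson measures and $H^p$ in the polydisc, Indiana Univ. Math. J. 34 (1985), 663--685.

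\bibitem{NTV1} F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, Int. Math. Res. Not. (1998), 463--487.

\bibitem{NTV2} F. Nazarov, S. Treil, A. Volberg, The $Tb$-theorem on non-homogeneous spaces, Acta Math. 190 (2003), 151--239.

\bibitem{Rey} G. Rey, Merryfield's inequality for multiparameter martingales, arXiv:2506.02974.

\bibitem{To} X. Tolsa, BMO, $H^1$, and Calder\'on--Zygmund operators for non doubling measures, Math. Ann. 319 (2001), 89--149.

\bibitem{Tr} S. Treil, $H^1$ and dyadic $H^1$, arXiv:0809.3288.

\bibitem{N1} Carleson embeddings, weak factorisation and Hankel forms in the bidisc, preprint, arXiv:2612.24626.

\bibitem{N2} Nehari's problem on the polydisc and the Schatten class threshold for Helson forms, preprint, arXiv:2612.27073.

\bibitem{FSD} Fefferman--Stein distribution inequalities on products of spaces of homogeneous type, preprint, arXiv:2612.33986.

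\end{thebibliography}

\end{document}
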